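\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\String}{String}
\newcommand{\bibun}{\mathsf{Bibun}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
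\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}
\title{Central Extensions of Arbitrary Smooth 2-Groups and their Finite-Dimensional Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schommer-Pries classified the central extensions of a Lie group by a smooth 2-group $[pt/A]$, and obtained a finite-dimensional String 2-group whose multiplication is a bibundle. We extend the classification to central extensions of any smooth 2-group by any abelian one, and we determine exactly which classes can be realized without bibundles. Every smooth 2-group is described by a quotient $Q$ of a Lie group by a countable normal subgroup, a $Q$-module $A$, and a class $k\in H^3(Q;A)$. Let $\tG$ be the simply connected Lie group with the Lie algebra of $Q$. The 2-group is equivalent to a finite-dimensional Lie 2-group in the sense of Baez and Lauda if and only if $k$ vanishes on a maximal compact subgroup of $\tG$. It is equivalent to a finite-dimensional crossed module if and only if $k$ vanishes on a Levi subgroup of $\tG$. No connectedness or compactness is assumed. In particular, no finite-dimensional Baez--Lauda 2-group has the homotopy type of $\String(n)$.
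\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{smooth 2-group} is a group object in the bicategory $\bibun$ of finite-dimensional Lie groupoids and bibundles. For a Lie group $G$ and an abelian Lie group $A$, the main theorem of Schommer-Pries \cite{SP} describes the bicategory of central extensions of $G$ by $[pt/A]$ in terms of smooth Segal--Mitchison cohomology:
\begin{equation}\label{eq:SP}
\Ext(G;[pt/A])\simeq H^3(G;A)\times H^2(G;A)[1]\times H^1(G;A)[2].
\end{equation}
A generator of $H^3(\Spin(n);S^1)$ then gives a finite-dimensional model of $\String(n)$.

This leaves two questions. The first is raised at the end of \cite{SP}, where its treatment is deferred: what replaces \eqref{eq:SP} when both ends of the extension are arbitrary smooth 2-groups? The second concerns the price paid for finite-dimensionality. The extensions constructed in \cite{SP} are multiplied by bibundles. For which classes is this unavoidable? We answer both questions. The first is largely formal once centrality is suitably defined, and most of our work goes into the second.

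\subsection*{What is a Finite-Dimensional Model?}

There are three standard kinds of finite-dimensional 2-group, each more general than the one before.
\begin{itemize}
\item A \emph{crossed module} of Lie groups, or equivalently a groupoid object in Lie groups.
\item A \emph{Lie 2-group} in the sense of Baez and Lauda \cite{BL}. This is a Lie groupoid whose multiplication, unit and inversion are smooth functors, satisfying the group axioms up to coherent smooth natural isomorphisms.
\item A \emph{smooth 2-group}, in which these functors are replaced by bibundles.
\end{itemize}
We use these terms only for finite-dimensional objects, and \emph{equivalence} always means equivalence of smooth 2-groups.

Baez and Lauda showed that the String extension cannot be given by a smooth cocycle on $\Spin(n)$. Such an argument does not decide whether an extension is equivalent to a Lie 2-group, because an equivalence may replace the manifold of objects by a much larger one. For instance, a nonzero class in $H^3(T;S^1)$, for a torus $T$, is never given by a smooth cocycle. Nevertheless Ganter \cite{Gan} realizes all these classes by crossed modules.

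\subsection*{The Structure and Results of this Paper}

For a smooth 2-group $\G$, let $h_0\G$ be the sheaf of isomorphism classes of objects and $h_1\G$ the sheaf of automorphisms of the unit. The sheaf $h_1\G$ is an abelian Lie group. The sheaf $Q=h_0\G$ need not be a Lie group, as the example $\R/(\Z+\sqrt2\,\Z)$ shows. We prove that it is always a \emph{quasi-Lie group}, that is, the quotient of a Lie group by a countable normal subgroup which need not be closed. So $Q$ has a Lie algebra $\fg$, and receives a homomorphism from the simply connected Lie group $\tG$ of $\fg$. Choose a Levi subgroup $S$ of $\tG$ and a maximal compact subgroup $K$ of $S$:
\[
K\subset S\subset \tG\longrightarrow Q .
\]
A lift of $K\to Q$ or of $S\to Q$ to a homomorphism into $\G$ is unique up to isomorphism if it exists.

\begin{theorem}\label{thm:ext}
Let $\G$ be any smooth 2-group and $\A$ any abelian smooth 2-group. Put $C=h_1\A$.
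\begin{enumerate}
\item There is a natural equivalence $\Ext(\G;\A)\simeq\Map_*(B\G,B^2\A)$ of symmetric monoidal bicategories. Thus central extensions $\A\to\E\to\G$ are classified by $H^2(\G;\A)$. A decomposition
\[
\Ext(\G;\A)\simeq H^2(\G;\A)\times H^1(\G;\A)[1]\times \widetilde H^0(\G;\A)[2]
\]
exists for every $\G$ if and only if every object of $\A$ has trivial self-braiding.
\item The 2-group $\E$ with class $c\in H^2(\G;\A)$ is equivalent to a Lie 2-group if and only if $K\to Q$ lifts to $\G$ and $c$ restricts to zero in $H^2(K;\A)\cong\Hom(\pi_3K,\pi_1C)$.
\item It is equivalent to a crossed module if and only if $S\to Q$ lifts to $\G$ and $c$ restricts to zero in $H^2(S;\A)\cong H^3(S;C)$.
\end{enumerate}
\end{theorem}

For $\G=G$ and $\A=[pt/A]$, part (1) is \eqref{eq:SP}. In this case the lifts in (2) and (3) exist trivially, and those parts identify the two subgroups of $H^3(G;A)$ for which bibundles are unnecessary. For general $\A$, centrality must be treated as structure on an extension; see Definition \ref{def:central} and Remark \ref{rem:central}. Parts (2) and (3) follow from a description of all smooth 2-groups.

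\begin{theorem}\label{thm:structure}
\begin{enumerate}
\item Equivalence classes of smooth 2-groups are in bijection with isomorphism classes of triples $(Q,A,k)$, where $Q$ is a quasi-Lie group, $A$ is an abelian Lie group with a smooth action of $Q$, and $k\in H^3(Q;A)$.
\item A smooth 2-group is equivalent to a Lie 2-group if and only if $k|_K=0$.
\item A smooth 2-group is equivalent to a crossed module if and only if $k|_S=0$.
\end{enumerate}
\end{theorem}

So the solvable radical, the fundamental group and the group of components never obstruct strictification. In fact both conditions can be tested on the three groups $SU(2)$, $\widetilde{SL}_2(\R)$ and $SL_2(\CC)$ (Corollary \ref{cor:three}). The two conditions are different (Example \ref{ex:GV}).

Our last theorem strengthens the uniqueness result of \cite{SP} for the String 2-group. We write $|\G|$ for geometric realization.

\begin{theorem}\label{thm:string}
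Let $\A$ be an abelian smooth 2-group and let $n\geq5$.
\begin{enumerate}
\item If $h_0\G$ and $h_1\G$ are compact Lie groups, then $\Ext(\G;\A)\simeq\Map_*(B|\G|,B^2|\A|)$.
\item Pushing out the String extension gives an equivalence $\Hom([pt/S^1],\A)\simeq\Ext(\Spin(n);\A)$, and $\Ext(\String(n);\A)$ is contractible.
\item No Lie 2-group has geometric realization homotopy equivalent to $\String(n)$.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} collects what we need about atlases and cohomology. Theorem \ref{thm:structure} is proved in Sections \ref{sec:structure} and \ref{sec:models}, and Theorems \ref{thm:ext} and \ref{thm:string} in Section \ref{sec:ext}.

\subsection*{Relation to Earlier Work}

The classification of extensions of group stacks by maps of classifying objects is due to Breen \cite{Bre} and to Nikolaus, Schreiber and Stevenson \cite{NSS}, and Bunk \cite{Bun} compared the competing definitions of extension. The equivalence in Theorem \ref{thm:ext}(1) follows from their work and a short check of finite-dimensionality. Theorem \ref{thm:structure}(1) is the smooth counterpart of S\'inh's classification of discrete 2-groups \cite{Sin}. Quotients of Lie groups of our kind go back to Barre \cite{Bar}. Trentinaglia and Zhu \cite{TZ} proved that connected \'etale smooth 2-groups are crossed modules, which is a special case of Theorem \ref{thm:structure}(3).

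Strict models are widely available if infinite dimensions are allowed \cite{BCSS,WW,LW}. The finite-dimensional integrations of Rogers and Wolfson \cite{RW} are Kan simplicial manifolds, so for 2-groups they belong to the third kind above. It is well known that $\String(n)$ has no finite-dimensional strict model; see for instance \cite{BCMNP}. To our knowledge Lie 2-groups with an arbitrary manifold of objects had not been excluded, and the criteria in Theorems \ref{thm:ext} and \ref{thm:structure} are new.

Two older ideas enter the proofs. Our obstruction uses powers of a degree two class, as does the theorem of Murray and Stevenson on bundle gerbes with finite-dimensional fibres \cite{MS}. Their theorem needs a fibre bundle, and we use the multiplication in its place. The Lie algebra analogue of Theorem \ref{thm:structure}(3) is due to Hochschild \cite{Ho54}, and the method of killing cohomology with representative functions is also his \cite{Ho74}. See Macauley \cite{Mac} for related work on connected groups. We need a version of this method that is equivariant for an arbitrary group of components, and we prove it in full.

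\section{Smooth Stacks and Cohomology}\label{sec:prelim}

\subsection{Smooth 2-Groups and their Atlases}

Manifolds are Hausdorff, second countable and of bounded dimension. Simply connected spaces are connected. The symbol $\pi_i$ always denotes a homotopy group of a space, taken at the identity in the case of a group.

We work in the $\infty$-topos of sheaves of spaces on manifolds. An \emph{atlas} of a stack is a representable surjective submersion from a manifold, and a stack with an atlas is \emph{smooth}. An atlas $X_0\to\G$ determines a Lie groupoid $X=(X_0\times_\G X_0\rightrightarrows X_0)$, and the bicategory of smooth stacks is equivalent to $\bibun$ \cite{Pro}. Hence a smooth 2-group is a group object $\G$ whose underlying object is a smooth stack. Homomorphisms correspond to pointed maps between the deloopings $B\G$. An abelian, that is symmetric, smooth 2-group $\A$ is a connective sheaf of spectra, with deloopings $B^n\A$. The projection $\G\to h_0\G$ is a principal $[pt/h_1\G]$-bundle.

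\begin{lemma}\label{lem:atlas}
Let $\G$ and $\A$ be smooth 2-groups.
\begin{enumerate}
\item A principal $\A$-bundle over a smooth stack is a smooth stack.
\item Let $x:X_0\to\G$ be an atlas and $\Phi:\G^n\to\G$ a map. If $\Phi\circ x^n\cong x\circ\varphi$ for a smooth map $\varphi:X_0^n\to X_0$, then $\Phi$ is induced by a smooth functor $X^n\to X$. Every 2-morphism between maps induced by such functors is a smooth natural transformation.
\item $\G$ is equivalent to a crossed module if and only if it has an atlas $L\to\G$ which is a homomorphism from a Lie group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\E\to\mathcal X$ be the bundle. Choose an atlas $U\to\mathcal X$ over which it is trivial, and an atlas $W\to\A$. Both arrows in $U\times W\to U\times\A\simeq U\times_{\mathcal X}\E\to\E$ are pullbacks of atlases, so the composite is an atlas.

(2) An arrow of $X^n$ is an isomorphism in $\G^n$. Apply $\Phi$ and transport along the given isomorphism to obtain an arrow of $X$. This defines the functor. A 2-morphism restricts on the atlas to a smooth map $X_0^n\to X_0\times_\G X_0$, which is the required natural transformation.

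(3) The group of objects of a crossed module is such an atlas. Conversely, $L\times_\G L\rightrightarrows L$ is a groupoid in group objects whose terms are manifolds, so it is a groupoid in Lie groups. Its quotient is $\G$ as a group object, because realizations of simplicial group objects are computed on the underlying objects.
\end{proof}

\subsection{Segal--Mitchison Cohomology}

For a group object $\G$ acting on a sheaf $A$ of abelian groups, let $H^n(\G;A)$ be the cohomology of $B\G$ with coefficients in $A$. For an abelian 2-group $\A$ we put
\[
H^n(\G;\A)=\pi_0\Map_*(B\G,B^n\A)\quad(n\geq1),\qquad \widetilde H^0(\G;\A)=\pi_0\Map_*(B\G,\A).
\]
A \emph{module} over $\G$ is an abelian Lie group with an action of $\G$. We write $\fa$ for the Lie algebra of a module $A$, and $A_0$ for its identity component.

If $G$ is a Lie group and $A$ a module, then $H^n(G;A)$ is sheaf cohomology of the nerve of $G$. This is the smooth Segal--Mitchison cohomology used in \cite{SP}. We need the following standard facts \cite{Seg,Bry,WW}. In them $J$ is a simply connected Lie group, which is automatically 2-connected, and $V$ is a finite-dimensional representation.
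\begin{enumerate}
\item[(C1)] Short exact sequences of modules give long exact sequences. The groups $H^n(G;V)$ are computed by smooth cochains, and they vanish for $n>0$ if $G$ is compact. For a discrete module $D$, the groups $H^n(G;D)$ are the cohomology groups of the classifying space with local coefficients.
\item[(C2)] (van Est \cite{vE}.) The natural map $H^n(J;V)\to H^n(\operatorname{Lie}J;V)$ is bijective for $n\leq2$ and injective for $n=3$.
\item[(C3)] If a countable free group $F$ acts on $J$ and $A$ is a $J\rtimes F$-module, there is a natural exact sequence
\[
0\to H^1(F;H^{n-1}(J;A))\to H^n(J\rtimes F;A)\to H^n(J;A)^F\to0 .
\]
This is the spectral sequence of $B(J\rtimes F)\to BF$, as $F$ has cohomological dimension at most one.
\end{enumerate}

Write $\check H^q(M;A)$ for the cohomology of a manifold $M$ with coefficients in smooth $A$-valued functions. The sequences $\pi_1A\to\fa\to A_0$ and $A_0\to A\to\pi_0A$ and the Hurewicz theorem show that
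\begin{equation}\label{eq:2conn}
\check H^1(M;A)=0,\qquad \check H^2(M;A)\cong\Hom(\pi_3M,\pi_1A)\qquad\text{if $M$ is 2-connected.}
\end{equation}

The spectral sequence of the nerve of $J$ has edge maps $H^{q+1}(J;A)\to\check H^q(J;A)$ for $q\geq1$. They commute with connecting maps up to sign, and for discrete coefficients they are the cohomology suspension. For $q=2$ the edge map sends the class of an extension of $J$ by $[pt/A]$ to the class of its underlying principal $[pt/A]$-bundle; compare \cite[\S4.3]{SP}. By \eqref{eq:2conn} we may write it as
\[
\per:H^3(J;A)\to\Hom(\pi_3J,\pi_1A),
\]
and we call it the \emph{period map}.

\begin{lemma}\label{lem:exp}
Let $P=J\rtimes F$ be as in (C3), and let $A$ be a $P$-module. Then
\[
0\to H^3(P;\fa)\xrightarrow{\ \exp_*\ }H^3(P;A)\xrightarrow{\ \per\ }\Hom(\pi_3J,\pi_1A)
\]
is exact. If $J$ is semisimple, then $H^2(J;A)=0$. If $J$ is compact, then the period map on $H^3(J;A)$ is bijective.
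\end{lemma}

\begin{proof}
Let $D$ be a discrete module. The classifying space of $J$ is 3-connected. So $H^n(J;D)=0$ for $n=1,2,3$, and the edge map identifies $H^4(J;D)$ with $\Hom(\pi_3J,D)$. By (C3), $H^2(P;D)=H^3(P;D)=0$ and $H^4(P;D)$ injects into $H^4(J;D)$.

Taking $D=\pi_0A$ gives $H^3(P;A)\cong H^3(P;A_0)$. Taking $D=\pi_1A$ gives the exact sequence
\[
0\to H^3(P;\fa)\to H^3(P;A_0)\to H^4(P;\pi_1A).
\]
The last map, followed by the injection into $\Hom(\pi_3J,\pi_1A)$, is $\pm\per$. This proves exactness.

The same coefficient sequences show that $H^2(J;A)\cong H^2(J;\fa)$. For semisimple $J$ this vanishes by (C2) and Whitehead's lemma. For compact $J$ we have $H^3(J;\fa)=H^4(J;\fa)=0$, so $\per$ is bijective.
\end{proof}

\section{The Structure of Smooth 2-Groups}\label{sec:structure}

\subsection{Quasi-Lie Groups}

\begin{definition}
A \emph{quasi-Lie group} is a sheaf of groups $Q=P/\Gamma$, where $P$ is a Lie group and $\Gamma$ is a countable normal subgroup with the discrete smooth structure.
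\end{definition}

The map $P\to Q$ is a principal $\Gamma$-bundle, hence an atlas. A $Q$-module is a $P$-module on which $\Gamma$ acts trivially. Let $\tG$ be the universal cover of the identity component of $P$, and let $p:\tG\to Q$ be the induced map.

Every homomorphism $J\to Q$ from a simply connected Lie group factors uniquely through $p$. Indeed $J\times_QP$ is a covering group of $J$, so its identity component is $J$. Consequently $\tG$ and its Lie algebra $\fg$ depend only on $Q$, and do so functorially. An epimorphism $Q'\to Q$ induces a surjection of Lie algebras, since lifting $p$ locally gives a local section of $\tG'\to\tG$.

\begin{proposition}\label{prop:quasi}
Let $\G$ be a smooth 2-group. Then $Q=h_0\G$ is a quasi-Lie group and $A=h_1\G$ is a $Q$-module. For any Levi subgroup $S\subset\tG$ there is a presentation $Q=P/\Gamma$ with $P=\tG\rtimes F$, where $F$ is a countable free group preserving $S$.
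\end{proposition}

\begin{proof}
Present $\G$ by a Lie groupoid $X$, and let $x_0\in X_0$ represent the unit. The isotropy group at $x_0$ is a Lie group \cite[Theorem 5.4]{MM}. It represents $A$, and it is abelian by the Eckmann--Hilton argument. The sheaf $Q$ acts on it by conjugation. For every family $y$ of objects, $a\mapsto id_y\otimes a$ is an isomorphism from $A$ to the automorphism sheaf of $y$. In particular every isotropy group of $X$ is isomorphic to $A$.

\emph{Step 1: a transversal.} The kernel of the anchor of $X$ is the isotropy Lie algebra, so the anchor has constant rank near $x_0$. Choose a small submanifold $T\ni x_0$ whose tangent spaces are all complementary to the image of the anchor. Then $T\to\G$ is a representable submersion, and the restricted groupoid $X_T\rightrightarrows T$ is a Lie groupoid with zero anchor. Thus $dt$ vanishes on $\ker ds$ in $X_T$. It follows that near each arrow we have $t=\varphi\circ s$ for some locally defined smooth map $\varphi$.

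Let $\tau:T\to Q$ be the projection. The set $\tau^{-1}(1)$ is countable, since it is the image of the manifold $s^{-1}(x_0)\subset X_T$ under the locally constant map $t$.

\emph{Step 2: unique lifting.} We claim:
\begin{itemize}
\item[$(*)$] If $f:M\to Q$ satisfies $f(m)=\tau(y)$, there is a unique germ $f':(M,m)\to(T,y)$ with $\tau f'=f$.
\end{itemize}
For existence, lift $f$ to $\G$ near $m$. The submersion $M\times_\G T\to M$ has a point lying over $(m,y)$, and we take a local section through it.

For uniqueness, let $f'$ and $f''$ be two lifts. Near $m$ there is a map $\gamma:M\to X_T$ with $s\gamma=f'$ and $t\gamma=f''$. The arrow $\gamma(m)$ is an automorphism of $y$, so it equals $id_y\otimes a$ for some $a\in A$. The smooth section $z\mapsto id_z\otimes a$ of $s$ passes through $\gamma(m)$, and $s=t$ along it. Hence the map $\varphi$ of Step 1 at $\gamma(m)$ is the identity near $y$. Therefore $f''=\varphi f'=f'$ near $m$.

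\emph{Step 3: the group $\tG$.} By $(*)$, multiplication and inversion in $Q$ lift to germs on $(T,x_0)$, and by uniqueness these satisfy the group axioms. By Lie's theorems this local Lie group is the germ of a simply connected Lie group $\tG$. We obtain a connected symmetric open neighbourhood $V$ of $e\in\tG$ and a section $p\in Q(V)$ such that $p(uv)=p(u)p(v)$ as sections over $\{(u,v)\in V\times V:uv\in V\}$.

A local homomorphism from a simply connected group to an abstract group, defined on a connected neighbourhood of $e$, extends to a homomorphism \cite[Ch.~II, \S VII]{Che}. So the values of $p$ at points extend to a homomorphism $p_0:\tG\to Q(pt)$. Choose a symmetric open $W\ni e$ with $W\cdot W\subset V$. The formula $p(gw)=p_0(g)p(w)$ defines a section over $gW$ for each $g\in\tG$. By the local identity these sections glue to a map $p:\tG\to Q$ extending the original one.

By construction $p(gy)=p_0(g)p(y)$ as sections in $y$, for each point $g$. The identity $p(yh)=p(y)p_0(h)$ holds for $y,h\in W$. By left translation it holds for all $y$, and then for all $h$ because $W$ generates $\tG$. Writing a point near $(g,h)$ as $(gu,vh)$, we conclude that $p$ is a homomorphism of sheaves.

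\emph{Step 4: the other components.} Let $q\in Q(pt)$. By $(*)$, conjugation by $q$ lifts to an automorphism of the local group, hence to an automorphism $c_q$ of $\tG$ with $p\circ c_q=qpq^{-1}$. Also by $(*)$, every map to $Q$ factors locally through a translate $p(\tG)q$. Applying this to the second countable atlas $X_0$, we find countably many points $q_i$ whose translates cover $Q$.

Levi subgroups are conjugate, and $c_{p(g)q}$ is $c_q$ followed by conjugation by $g$. So we may arrange that every $c_{q_i}$ preserves $S$. Let $F$ be the free group on the $q_i$, acting on $\tG$ through the $c_{q_i}$. Then $P=\tG\rtimes F\to Q$ is an epimorphism of sheaves of groups. Every section of its kernel is locally constant, by the uniqueness in $(*)$. By Step 1 the kernel has countably many points near $e$, and hence countably many in all.
\end{proof}

\subsection{The Postnikov Class}

\begin{proof}[Proof of Theorem \ref{thm:structure}(1)]
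Let $Q$ and $A$ be as in Proposition \ref{prop:quasi}. The map $B\G\to BQ$ has fibre $B^2A$. It is a 2-gerbe banded by $A$, and such gerbes are classified by $H^3(Q;A)$ \cite[\S7.2.2]{Lur}. This defines $k$.

Conversely, the gerbe attached to a triple $(Q,A,k)$ has a point over the base point of $BQ$, which is unique up to equivalence. Its loop group is a principal $[pt/A]$-bundle over $Q$, hence a smooth 2-group by Lemma \ref{lem:atlas}(1). The two constructions are mutually inverse.
\end{proof}

The same description shows that a homomorphism $L\to Q$ lifts to $\G$ if and only if $k|_L=0$. The isomorphism classes of lifts then form a torsor under $H^2(L;A)$. By Lemma \ref{lem:exp} the lift is unique up to isomorphism when $L$ is simply connected and semisimple.

We will use the following observation twice.

\begin{lemma}\label{lem:lift}
If $M\to Q$ is an atlas, then every lift of it to a map $M\to\G$ is an atlas.
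\end{lemma}

\begin{proof}
The lift trivializes the bundle $M\times_Q\G\to M$. So it factors as $M\to M\times[pt/A]\simeq M\times_Q\G\to\G$, and both arrows are representable surjective submersions.
\end{proof}

\section{Lie 2-Groups and Crossed Modules}\label{sec:models}

In this section $\G$ is a smooth 2-group with invariants $(Q,A,k)$, and $P=\tG\rtimes F$ is as in Proposition \ref{prop:quasi}. We have $\tG=R\rtimes S$, where the radical $R$ is contractible and $S$ is simply connected. The inclusions $K\subset S\subset\tG$ are homotopy equivalences. In particular $K$ is simply connected, hence semisimple. We write $\per(\G):\pi_3\tG\to\pi_1A$ for the period of $k|_{\tG}$.

\subsection{When Multiplication is a Functor}

The next theorem contains Theorem \ref{thm:structure}(2).

\begin{theorem}\label{thm:BL}
The following are equivalent.
\begin{enumerate}
\item $\G$ is equivalent to a Lie 2-group.
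\item $\G$ is presented by a Lie groupoid on which the multiplication is a smooth functor.
\item $\per(\G)=0$.
\item $k|_K=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Conditions (3) and (4) are equivalent by Lemma \ref{lem:exp}, since $\pi_3K=\pi_3\tG$.

\emph{(3) implies (1).} The principal $[pt/A]$-bundle $\tG\times_Q\G\to\tG$ has trivial class, so $p$ lifts to a map of stacks $\tG\to\G$. Translating by one object for each element of $F$, we obtain a lift $x:P\to\G$ of $P\to Q$. It is an atlas by Lemma \ref{lem:lift}.

The maps $x(g)\otimes x(h)$ and $x(gh)$ from $P\times P$ to $\G$ lift the same map to $Q$, so they differ by a principal $A$-bundle. The components of $P\times P$ are 2-connected, so this bundle is trivial by \eqref{eq:2conn}. In the same way $x(g)^{-1}\cong x(g^{-1})$ and $x(e)\cong1$. By Lemma \ref{lem:atlas}(2), multiplication, inversion and unit are smooth functors on $P\times_\G P\rightrightarrows P$, and all coherence isomorphisms are smooth natural transformations.

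\emph{(2) implies (3).} Let $x:X_0\to\G$ be the given atlas, and let $*:X_0\times X_0\to X_0$ be the multiplication on objects. Then $x(u*v)\cong x(u)\otimes x(v)$. We bracket iterated products from the left.

Let $x_0\in X_0$ represent the unit, and let $Y=s^{-1}(x_0)/A$ be its orbit. This is a manifold of dimension at most $\dim X_0$, and $\xi=s^{-1}(x_0)\to Y$ is a principal $A$-bundle \cite[Theorem 5.4]{MM}. The manifold $Y$ represents $X_0\times_Qpt$, and the restriction of $x$ to $Y$ is the map $Y\to[pt/A]\to\G$ determined by $\xi$. Therefore $*$ restricts to a smooth map $Y\times Y\to Y$, and for maps $u,v$ into $Y$ we have
\begin{equation}\label{eq:mult}
(u*v)^*\xi\cong u^*\xi\otimes v^*\xi .
\end{equation}

Suppose that $\per(\G)(\beta)\neq0$ for some $\beta\in\pi_3\tG$. We first find a sphere in $Y$ over which $\xi$ is nontrivial. Represent $\beta$ by a smooth map $S^3=\R^3\cup\{\infty\}\to\tG$ with $\beta(v)=e$ for $v=0$ and for $|v|\geq1$. Choose an open $U\ni e$ and a smooth map $\sigma:U\to X_0$ lifting $p|_U$. By uniform continuity there is an $N$ such that
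\[
u_i(v)=\beta\big(\tfrac{i-1}{N}v\big)^{-1}\beta\big(\tfrac iNv\big)\in U\qquad\text{for }|v|<2,\ 1\leq i\leq N.
\]
Put $w(v)=\sigma(u_1(v))*\cdots*\sigma(u_N(v))$. Since $u_1\cdots u_N=\beta$, the map $w$ lifts $p\circ\beta$ over the ball $|v|<2$.

Consider the principal $[pt/A]$-bundle $S^3\times_Q\G\to S^3$ defined by $p\circ\beta$. It has the section $x\circ w$ over the ball, and the unit section over $\{|v|>1\}\cup\{\infty\}$. On the overlap $w$ takes values in $Y$, and the two sections differ by the bundle $w^*\xi$. Let $y:S^2\to Y$ be the restriction of $w$ to $|v|=3/2$. By the Mayer--Vietoris sequence, the class of $y^*\xi$ in $\check H^1(S^2;A)\cong\pi_1A$ is $\pm\per(\G)(\beta)$.

Choose a character $A_0\to S^1$ which is nonzero on this element of $\pi_1A$. Since $S^1$ is divisible, it extends to a character of $A$. Let $c\in H^2(Y;\Z)$ be the Chern class of the circle bundle associated with $\xi$. Then $y^*c=d\,\iota$, where $\iota$ generates $H^2(S^2;\Z)$ and $d\neq0$. For $n\geq1$ define
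\[
y_n:(S^2)^n\to Y,\qquad y_n(z_1,\dots,z_n)=y(z_1)*\cdots*y(z_n).
\]
By \eqref{eq:mult} we have $y_n^*c=d(\iota_1+\dots+\iota_n)$, and so
\[
y_n^*(c^n)=n!\,d^n\,\iota_1\cdots\iota_n\neq0 .
\]
Hence $\dim Y\geq2n$ for every $n$, a contradiction.
\end{proof}

\subsection{Killing the Cohomology of the Radical}

Let $\fr$ and $\fs$ be the Lie algebras of $R$ and $S$. Since $F$ preserves $S$, we have $P=R\rtimes\Sigma$ with $\Sigma=S\rtimes F$. The point of the next lemma is that $V'$ is a representation of all of $P$, although $F$ may be infinitely generated.

\begin{lemma}\label{lem:efface}
Every finite-dimensional representation $V$ of $P$ embeds in a finite-dimensional representation $V'$ of $P$ such that $H^q(\fr;V)\to H^q(\fr;V')$ is zero for all $q>0$.
\end{lemma}

\begin{proof}
By the \emph{weights} of a finite-dimensional representation of $\fr$ we mean the characters $\fr\to\CC$ in a composition series of its complexification. Let $\fn\subset\fr$ be the common kernel of the weights of $\fr\oplus V$. It is a $\Sigma$-stable nilpotent ideal containing $[\fr,\fr]$. The group $\Sigma$ permutes these finitely many weights, so it acts on $\fr/\fn$ through a finite group.

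Let $\cR\subset C^\infty(R)$ be the span of the matrix coefficients of the finite-dimensional real representations of $R$ in which $\fn$ acts nilpotently. It is an algebra, and it contains the matrix coefficients of $V$ and $V^*$. The group $P$ acts on $R=P/\Sigma$, with $R$ acting by left translations and $\Sigma$ by automorphisms. The induced action on functions preserves $\cR$.

\emph{Step 1: $\cR$ is a directed union of finite-dimensional representations of $P$.} Let $\Phi$ be a finite $\Sigma$-stable set of characters of $\fr$ vanishing on $\fn$. Let $\cR(d,\Phi)$ be the span of the matrix coefficients of all representations of dimension at most $d$ with weights in $\Phi$. These spaces are $P$-stable. They exhaust $\cR$, because every character vanishing on $\fn$ has a finite $\Sigma$-orbit.

Let $y_1,\dots,y_r$ be a basis of $\fr$. Matrix coefficients are analytic, so they are determined by their pullbacks along $t\mapsto\exp(t_1y_1)\cdots\exp(t_ry_r)$. The pullback of $\cR(d,\Phi)$ lies in the complex span of the finitely many functions
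\[
\prod_i t_i^{a_i}e^{\lambda_i(y_i)t_i},\qquad 0\leq a_i<d,\quad\lambda_i\in\Phi.
\]
Thus $\cR(d,\Phi)$ is finite-dimensional. The action of $P$ on it is smooth, as one sees by evaluating at points of $R$.

\emph{Step 2: coordinates.} Let $N=\exp\fn$, a closed normal subgroup with $R/N\cong\R^m$. Choose the basis so that $y_1,\dots,y_m$ span a complement to $\fn$, and put $\zeta(t)=\exp(t_1y_1)\cdots\exp(t_my_m)$. Then $(n,t)\mapsto n\zeta(t)$ is a diffeomorphism $N\times\R^m\to R$. We claim that in these coordinates
\begin{equation}\label{eq:R}
\cR=\Pol(N)\otimes\Exp(\R^m).
\end{equation}
Here $\Pol(N)$ consists of the polynomials in $\log n$, and $\Exp(\R^m)=\Exp(\R)^{\otimes m}$ consists of the real exponential polynomials.

If $\fn$ acts nilpotently in $\rho$, then $\rho(n)$ is polynomial in $\log n$, and the entries of $\rho(\zeta(t))$ lie in $\Exp(\R^m)$. This gives the inclusion $\subset$. Conversely, $\Exp(\R^m)$ is spanned by matrix coefficients of $R/N$, so it lies in $\cR$. By Ado's theorem \cite[Ch.~I, \S7.3]{Bou} there is a representation $\rho$ of $R$, faithful on $\fr$, in which the nilradical, and hence $\fn$, acts nilpotently. For $g=n\zeta(t)$, the entries of $\rho(n)=\rho(g)\rho(\zeta(t))^{-1}$ are functions of $g$ belonging to $\cR$. The matrix $d\rho(\log n)=\log\rho(n)$ is a polynomial in $\rho(n)$, and $d\rho$ is injective. So the linear coordinates of $\log n$ belong to $\cR$. This proves \eqref{eq:R}.

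\emph{Step 3: $H^q(\fr;\cR)=0$ for $q>0$.} Left translation by $N$ affects only the first factor of \eqref{eq:R}. In exponential coordinates the invariant vector fields on $N$ and their dual 1-forms have polynomial coefficients. So $C^*(\fn;\Pol(N))$ is the polynomial de Rham complex of a vector space, whose cohomology is $\R$ in degree zero. The Hochschild--Serre spectral sequence \cite{HS} gives
\[
H^q(\fr;\cR)\cong H^q(\R^m;\Exp(\R^m)),
\]
where the abelian Lie algebra $\R^m$ acts by translations. The operator $d/dt$ is surjective on $\Exp(\R)$, so the K\"unneth formula proves the claim.

\emph{Step 4: conclusion.} Give $V\otimes\cR$ the diagonal action of $P$, and embed $V$ as the constant functions. The map $f\mapsto(g\mapsto g^{-1}f(g))$ is a bijection of $V\otimes\cR$, because the coefficients of $V$ and $V^*$ lie in $\cR$. It carries the diagonal action of $R$ to the action on $\cR$ alone. By Step 3, $H^q(\fr;V\otimes\cR)=0$ for $q>0$.

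Lie algebra cohomology of $\fr$ commutes with directed unions, and $H^*(\fr;V)$ is finite-dimensional. Hence $V'=V\otimes\cR(d,\Phi)$ has the required property once $d$ and $\Phi\ni0$ are large enough.
\end{proof}

\begin{lemma}\label{lem:HS}
For a finite-dimensional $\fg$-module $V$, the restriction maps
\[
H^2(\fg;V)\to H^2(\fr;V),\qquad H^3(\fg;V)\to H^3(\fr;V)\oplus H^3(\fs;V)
\]
are injective.
\end{lemma}

\begin{proof}
In the spectral sequence $H^p(\fs;H^q(\fr;V))\Rightarrow H^{p+q}(\fg;V)$, the columns $p=1,2$ vanish by Whitehead's lemmas. This proves the first assertion. It also shows that a class of degree three which vanishes on $\fr$ is inflated from $H^3(\fs;V^\fr)$. Inflation followed by restriction to $\fs$ is the map $H^3(\fs;V^\fr)\to H^3(\fs;V)$. This map is injective, since $V^\fr$ is a direct summand of the $\fs$-module $V$.
\end{proof}

\subsection{Strictification}

\begin{proof}[Proof of Theorem \ref{thm:structure}(3)]
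Suppose that $\G$ is equivalent to a crossed module, and let $L\to\G$ be as in Lemma \ref{lem:atlas}(3). Then $L\to Q$ is an epimorphism, so $\operatorname{Lie}L\to\fg$ is surjective. By Levi's theorem $\fs\to\fg$ lifts to $\operatorname{Lie}L$. As $S$ is simply connected, we obtain a lift $S\to L\to\G$ of $S\to Q$. Hence $k|_S=0$.

Conversely, suppose that $k|_S=0$. Since $\pi_3S=\pi_3\tG$, we have $\per(\G)=0$. By Lemma \ref{lem:exp} there is a class $\omega\in H^3(P;\fa)$ with $k|_P=\exp_*\omega$. The injectivity of $\exp_*$ for the group $S$ shows that $\omega|_S=0$.

Apply Lemma \ref{lem:efface} twice, obtaining representations $\fa\subset V\subset V'$ of $P$. Let $\omega_V$ be the image of $\omega$ in $H^3(P;V)$. Its image in $H^3(\fg;V)$ vanishes on $\fr$ by the choice of $V$, and it vanishes on $\fs$ because $\omega|_S=0$. By Lemma \ref{lem:HS} and (C2), $\omega_V$ restricts to zero on $\tG$. By (C3) it therefore lies in the subgroup $H^1(F;H^2(\tG;V))$.

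Again by (C2) and Lemma \ref{lem:HS}, $H^2(\tG;-)$ embeds naturally in $H^2(\fr;-)$. So $H^2(\tG;V)\to H^2(\tG;V')$ is zero. The naturality of (C3) now shows that $\omega$ maps to zero in $H^3(P;V')$. Hence $\omega=\delta\eta$ for some $\eta\in H^2(P;V'/\fa)$, where $\delta$ is the connecting map.

A smooth cocycle representing $\eta$ defines an extension of finite-dimensional Lie groups
\[
1\to V'/\fa\to L\to P\to1 .
\]
The pullback of this extension to $L$ splits, so $\eta|_L=0$. Thus $\omega|_L=0$ and $k|_L=0$. It follows that the atlas $L\to P\to Q$ lifts to a homomorphism $L\to\G$. This lift is an atlas by Lemma \ref{lem:lift}, and Lemma \ref{lem:atlas}(3) completes the proof.
\end{proof}

\begin{corollary}\label{cor:three}
A smooth 2-group $\G$ is equivalent to a Lie 2-group if and only if every homomorphism $SU(2)\to Q$ lifts to $\G$. It is equivalent to a crossed module if and only if every homomorphism to $Q$ from $SU(2)$, $\widetilde{SL}_2(\R)$ or $SL_2(\CC)$ lifts to $\G$.
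\end{corollary}

\begin{proof}
Each such homomorphism factors through $\tG$. It is conjugate into $S$, and in the case of $SU(2)$ into $K$. Conjugation does not affect whether it lifts, so the conditions are necessary.

Suppose that all homomorphisms from $SU(2)$ lift. Every simple factor of $K$ receives a homomorphism from $SU(2)$ which is nonzero on $\pi_3$. Their images span a subgroup of finite index in $\pi_3K$, and $\pi_1A$ is torsion-free. So $\per(\G)=0$, which proves the first statement.

We may now write $k|_S=\exp_*\omega$ with
\[
\omega\in H^3(S;\fa)\subset H^3(\fs;\fa)=\bigoplus_iH^3(\fs_i;\R)\otimes\fa^\fs,
\]
where the $\fs_i$ are the simple ideals of $\fs$. For a real simple Lie algebra, $H^3$ is naturally the space of invariant symmetric bilinear forms. If $\fs_i$ is absolutely simple, this space is spanned by the Killing form, and restriction to a subalgebra $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$ is injective. If $\fs_i$ is complex, it is spanned by the real and imaginary parts of the complex Killing form, and restriction to a complex subalgebra $\mathfrak{sl}_2(\CC)$ is injective. Such subalgebras always exist. If the corresponding homomorphisms lift to $\G$, then $\omega$ vanishes on them by Lemma \ref{lem:exp}. Hence $\omega=0$ and $k|_S=0$.
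\end{proof}

\begin{example}[Compact Groups]
Let $G$ be a compact Lie group, not necessarily connected, so that $H^3(G;S^1)\cong H^4(BG;\Z)$. Here $K=S$ is the universal cover of the commutator subgroup of the identity component. A class is realized by a Lie 2-group, or equivalently by a crossed module, exactly when it pulls back to zero in $H^4(BK;\Z)$. This holds for every torsion class. It holds for every class if the identity component is a torus, as for the normalizer of a maximal torus. For $U(n)$ with $n\geq2$, it holds for $a\,c_1^2+b\,c_2$ exactly when $b=0$.
\end{example}

\begin{example}[The Godbillon--Vey Class]\label{ex:GV}
The group $G=\widetilde{SL}_2(\R)$ is contractible, so van Est's theorem gives $H^3(G;\R)\cong H^3(\mathfrak{sl}_2(\R);\R)\cong\R$. Here $K$ is trivial and $S=G$. A nonzero class gives a Lie 2-group which is not equivalent to any crossed module.
\end{example}

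\section{Central Extensions of Arbitrary Smooth 2-Groups}\label{sec:ext}

\subsection{Classifying Central Extensions}

An \emph{extension} in the sense of \cite{SP} is a sequence $\A\to\E\to\G$ of homomorphisms, with a trivialization of the composite, which makes $\E$ a principal $\A$-bundle over $\G$. By \cite[Theorem 1.1]{Bun} this is the same as a fibre sequence $B\A\to B\E\to B\G$. Such sequences are classified by $\Map_*(B\G,B\Aut(B\A))$ \cite{NSS}. By Lemma \ref{lem:atlas}(1), the middle term $\E$ is smooth whenever $\A$ and $\G$ are. The following definition is that of \cite{NSS}.

\begin{definition}\label{def:central}
Let $\A$ be abelian. A \emph{central extension} is an extension together with a structure of principal $B\A$-bundle on $B\E\to B\G$, which restricts to the translation action on the fibre $B\A$ over the base point. We write $\Ext(\G;\A)$ for the bicategory of central extensions, with the Baer sum.
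\end{definition}

\begin{remark}\label{rem:central}
In \cite{SP} centrality is a property of an extension. For $\A=[pt/A]$ the two definitions agree. Indeed there is a fibre sequence $B^3A\to B\Aut(B^2A)\to B\Aut(A)$, and $\Map_*(B\G,B\Aut(A))$ is the discrete set of actions of $\G$ on $A$. So our central extensions form the full sub-bicategory of extensions with trivial action.

For general $\A$, no property will do. Take $\G=\Z$ and $\A=\Z/2\times[pt/(\Z/2)]$. The automorphisms of the product extension, as a plain extension, are the objects of $\Omega\Aut(B\A)$, the Drinfeld centre of $\A$. There are four of these up to isomorphism, whereas $H^1(\Z;\A)$ has two elements.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
(1) Principal $B\A$-bundles over $B\G$ are classified by the space $\Map(B\G,B^2\A)$ \cite{NSS}. Those trivialized over the base point are therefore classified by the space of pointed maps. The total space of such a bundle is pointed, connected and 2-truncated. Its loop group is a principal $\A$-bundle over $\G$, hence a smooth 2-group by Lemma \ref{lem:atlas}(1). This gives the equivalence. It respects pullbacks, pushouts and products, and hence Baer sums.

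Suppose that all self-braidings in $\A$ are trivial. By Deligne's theorem \cite[\S1.4]{Del}, $\A$ comes from a two-term complex of sheaves of abelian groups. Then $\Map_*(B\G,B^2\A)$ comes from a complex of abelian groups, namely the truncated complex of reduced derived sections. Every complex of abelian groups is quasi-isomorphic to its cohomology, which gives the decomposition.

Conversely, $\Ext(\Z;\A)\simeq B(\A(pt))$. If this has a decomposition as stated, then looping shows that every object of $\A(pt)$ has trivial self-braiding. On an atlas of $\A$ the self-braiding is a smooth map to $C$. It vanishes at every point, so it vanishes.

(2) and (3). Let $J$ be $K$ or $S$. We first compute $H^2(J;\A)$. By Proposition \ref{prop:quasi}, the abelian sheaf $h_0\A$ receives a homomorphism from a vector group with discrete kernel and cokernel. The cohomology of $J$ vanishes in degrees $1,2$ for vector coefficients, and in degrees $1,2,3$ for discrete coefficients. Hence $H^1(J;h_0\A)=H^2(J;h_0\A)=0$. The sequence $[pt/C]\to\A\to h_0\A$ now gives $H^2(J;\A)\cong H^3(J;C)$. For $J=K$ this is $\Hom(\pi_3K,\pi_1C)$ by Lemma \ref{lem:exp}.

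Let $\tG'$ be the simply connected group attached to $h_0\E$, with Lie algebra $\fg'$. The sequence $h_0\A\to h_0\E\to Q\to1$ is exact, so $\fg'\to\fg$ is surjective. Its kernel is abelian. Indeed, the corresponding connected subgroup of $\tG'$ has abelian image in $h_0\E$, so its commutators lie in a countable set and are trivial. It follows that $\tG'\to\tG$ is a homotopy equivalence. It also follows that $S\to\tG$ lifts to $\tG'$, and that every such lift is a Levi subgroup of $\tG'$.

Suppose that $\E$ is equivalent to a Lie 2-group (for $J=K$) or to a crossed module (for $J=S$). Choose a lift $S\to\tG'$. By Theorem \ref{thm:structure}, the resulting map $J\to h_0\E$ lifts to $\E$. The composite $J\to\E\to\G$ is a lift of $J\to Q$, and the extension splits over it. So $c|_J=0$.

Conversely, suppose that $J\to Q$ lifts to $\G$ and that $c|_J=0$. Then it lifts further to $\E$, and we obtain a homomorphism $J\to\tG'$ on which the Postnikov class of $\E$ vanishes. If $J=S$, its image is a Levi subgroup, and Theorem \ref{thm:structure}(3) applies. If $J=K$, it induces an isomorphism on $\pi_3$. Then $\per(\E)=0$, and Theorem \ref{thm:BL} applies.
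\end{proof}

\subsection{Compact 2-Groups and String(n)}

The constant sheaf functor has a left adjoint, which preserves finite products and sends a smooth stack to its geometric realization. The same adjunction exists for sheaves of spectra, where the left adjoint is exact; see \cite{BNV,Bun}. We denote it by $|-|$ in both settings. The first part below extends the argument for compact Lie groups in \cite{Seg,Bry}.

\begin{proof}[Proof of Theorem \ref{thm:string}]
(1) For a sheaf of spectra $M$, let $\Lambda(M)$ be the fibre of the unit map from $M$ to the constant sheaf on $|M|$. The functor $\Lambda$ is exact. It vanishes on discrete groups, and $\Lambda(V)=V$ for a vector group $V$, since $V$ is contractible. Both $h_0\A$ and $h_1\A$ receive a homomorphism from a vector group with discrete kernel and cokernel. Therefore $\Lambda(\A)$ is an extension of two shifted vector groups. For every $\G$ we obtain a long exact sequence of reduced cohomology groups
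\begin{equation}\label{eq:les}
\cdots\to\widetilde H^j(B\G;\Lambda(\A))\to\widetilde H^j(B\G;\A)\to\widetilde H^j(B|\G|;|\A|)\to\widetilde H^{j+1}(B\G;\Lambda(\A))\to\cdots .
\end{equation}
By Theorem \ref{thm:ext}(1), it suffices to show that $\widetilde H^*(B\G;\R)=0$ when $Q$ and $A$ are compact Lie groups.

Let $U$ be a manifold. Averaging smooth cochains over the compact group $A^j$ shows that $H^*(U\times B(A^j);\R)$ is $C^\infty(U)$, concentrated in degree zero. Since $B^2A$ is the realization of $j\mapsto B(A^j)$, the same holds for $H^*(U\times B^2A;\R)$. The map $B\G\to BQ$ is locally of the form $U\times B^2A\to U$, so it induces an isomorphism on cohomology with coefficients in the sheaf $\R$. Finally $\widetilde H^*(BQ;\R)=0$ by (C1).

(2) The sequence $[pt/C]\to\A\to h_0\A$ shows that $|\A|$ is a 2-type with $\pi_2|\A|=\pi_1C$. So $B^2|\A|$ is a 4-type with $\pi_4=\pi_1C$. The space $B\Spin(n)$ is 3-connected with $\pi_4=\Z$. By (1), $\Ext(\Spin(n);\A)$ is therefore the discrete set
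\[
\pi_1C=\Hom(S^1,C)\simeq\Hom([pt/S^1],\A).
\]
This identification is natural in $\A$. For $\A=[pt/S^1]$ and a suitable choice of generator, the identity corresponds to the String extension \cite{SP}. Thus the equivalence is given by pushout. The 2-group $\String(n)$ also satisfies the hypothesis of (1), and $B|\String(n)|$ is 4-connected. So its space of pointed maps to a 4-type is contractible.

(3) Let $\G$ be a Lie 2-group. Realization takes the principal bundles $P\to Q$ and $\G\to Q$ to fibrations with fibres $\Gamma$ and $BA$. For $i\geq3$ it follows that $\pi_i\tG\cong\pi_i|Q|$ and that $\pi_i|\G|\to\pi_i|Q|$ is injective. By Theorem \ref{thm:BL} we have $\per(\G)=0$, so $\tG\to Q$ lifts to a map of stacks $\tG\to\G$. Hence
\[
\pi_i|\G|\cong\pi_i\tG\cong\pi_iK\qquad(i\geq3).
\]
If $\pi_3|\G|=0$, then the compact simply connected group $K$ is trivial, and all these groups vanish. But $\String(n)$ has $\pi_3=0$ and $\pi_7=\pi_7\Spin(n)\neq0$.
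\end{proof}

\subsection{Concluding Remarks}

The bibundles in the String 2-group of \cite{SP} cannot be removed, even if one allows any finite-dimensional Lie groupoid and asks only that the multiplication be a functor. By Corollary \ref{cor:three}, an obstruction of this kind is always visible on $SU(2)$.

Two things are not done here. For noncompact $\G$, the sequence \eqref{eq:les} reduces the computation of $\Ext(\G;\A)$ to ordinary topology and cohomology with vector coefficients, but we give no closed formula for the latter. Also, the crossed modules produced by Lemma \ref{lem:efface} are usually large, and we have not determined the least possible dimension of a strict model.

\begin{thebibliography}{BCMNP}

\bibitem[Bar]{Bar} R. Barre, \emph{De quelques aspects de la th\'eorie des $Q$-vari\'et\'es diff\'erentielles et analytiques}, Ann. Inst. Fourier 23 (1973).

\bibitem[BCMNP]{BCMNP} D. Berwick-Evans, E. Cliff, L. Murray, A. Nakade and E. Phillips, \emph{Flat principal 2-group bundles and flat string structures}, arXiv:2110.07571.

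\bibitem[BCSS]{BCSS} J. Baez, A. Crans, U. Schreiber and D. Stevenson, \emph{From loop groups to 2-groups}, Homology Homotopy Appl. 9 (2007), 101--135.

\bibitem[BL]{BL} J. Baez and A. Lauda, \emph{Higher-dimensional algebra V: 2-groups}, Theory Appl. Categ. 12 (2004), 423--491.

\bibitem[BNV]{BNV} U. Bunke, T. Nikolaus and M. V\"olkl, \emph{Differential cohomology theories as sheaves of spectra}, J. Homotopy Relat. Struct. 11 (2016), 1--66.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem[Bre]{Bre} L. Breen, \emph{Th\'eorie de Schreier sup\'erieure}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 465--514.

\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Differentiable cohomology of gauge groups}, arXiv:math/0011069.

\bibitem[Bun]{Bun} S. Bunk, \emph{Principal $\infty$-bundles and smooth string group models}, arXiv:2008.12263.

\bibitem[Che]{Che} C. Chevalley, \emph{Theory of Lie Groups I}, Princeton University Press, 1946.

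\bibitem[Del]{Del} P. Deligne, \emph{La formule de dualit\'e globale}, SGA 4, Expos\'e XVIII, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Gan]{Gan} N. Ganter, \emph{Categorical tori}, SIGMA 14 (2018), 014.

\bibitem[Ho54]{Ho54} G. Hochschild, \emph{Cohomology classes of finite type and finite dimensional kernels for Lie algebras}, Amer. J. Math. 76 (1954), 763--778.

\bibitem[Ho74]{Ho74} G. Hochschild, \emph{Lie algebra cohomology and affine algebraic groups}, Illinois J. Math. 18 (1974).

\bibitem[HS]{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. 57 (1953), 591--603.

\bibitem[Lur]{Lur} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem[LW]{LW} M. Ludewig and K. Waldorf, \emph{Classification of adjustments on central crossed modules}, arXiv:2510.19607.

\bibitem[Mac]{Mac} R. A. Macauley, \emph{Analytic group kernels and Lie algebra kernels}, Trans. Amer. Math. Soc. 95 (1960).

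\bibitem[MM]{MM} I. Moerdijk and J. Mr\v{c}un, \emph{Introduction to Foliations and Lie Groupoids}, Cambridge University Press, 2003.

\bibitem[MS]{MS} M. Murray and D. Stevenson, \emph{A note on bundle gerbes and infinite-dimensionality}, arXiv:1007.4922.

\bibitem[NSS]{NSS} T. Nikolaus, U. Schreiber and D. Stevenson, \emph{Principal $\infty$-bundles: general theory}, J. Homotopy Relat. Struct. 10 (2015), 749--801.

\bibitem[Pro]{Pro} D. Pronk, \emph{Etendues and stacks as bicategories of fractions}, Compositio Math. 102 (1996), 243--303.

\bibitem[RW]{RW} C. Rogers and J. Wolfson, \emph{Lie's third theorem for Lie $\infty$-algebras}, arXiv:2409.08957.

\bibitem[Seg]{Seg} G. Segal, \emph{Cohomology of topological groups}, Symposia Mathematica IV, Academic Press, 1970, 377--387.

\bibitem[Sin]{Sin} Ho\`ang Xu\^an S\'inh, \emph{Gr-cat\'egories}, thesis, Universit\'e Paris VII, 1975.

\bibitem[SP]{SP} C. Schommer-Pries, \emph{Central extensions of smooth 2-groups and a finite-dimensional string 2-group}, Geom. Topol. 15 (2011), 609--676.

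\bibitem[TZ]{TZ} G. Trentinaglia and C. Zhu, \emph{Strictification of \'etale stacky Lie groups}, arXiv:1006.1262.

\bibitem[vE]{vE} W. T. van Est, \emph{Group cohomology and Lie algebra cohomology in Lie groups I, II}, Indag. Math. 15 (1953), 484--504.

\bibitem[WW]{WW} F. Wagemann and C. Wockel, \emph{A cocycle model for topological and Lie group cohomology}, Trans. Amer. Math. Soc. 367 (2015), 1871--1909.

\end{thebibliography}

\end{document}
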